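\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\def\im{{\rm i}}

\begin{document}
\title[Radial semirelativistic NLS and Half Wave]{A short proof of local and global existence for radial semirelativistic NLS and Half Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bellazzini, Georgiev and Visciglia on the half wave (HW) and semirelativistic NLS (sNLS) equations with radial $H^1$ data: solutions exist locally for energy subcritical powers and globally for $L^2$ subcritical powers. A single linear estimate is used, and it follows from a Hardy inequality and Plancherel's theorem in time. It covers both equations. It also contains a free parameter, and three choices of this parameter give existence, uniqueness and the global bound.
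\end{abstract}

\maketitle

This note concerns the Cauchy problems
\begin{equation}\label{cauchy}
\begin{cases}
\im \partial_t u=Au-u|u|^{p-1},\quad (t,x)\in\R\times\R^n,\\
u(0,x)=f(x)\in H^1_{rad}(\R^n),
\end{cases}
\end{equation}
with $A=\sqrt{-\Delta}$ (HW) or $A=\sqrt{1-\Delta}$ (sNLS). We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^n)$, and $\|u\|_{H^s}=\|(1-\Delta)^{s/2}u\|$. The subscript $rad$ indicates radial functions. Solutions are understood in the sense of Duhamel's formula.

Two powers play a special role: $p=1+\frac2{n-1}$ is critical for the energy space $H^{1/2}$, and $p=1+\frac2n$ is critical for $L^2$. Bellazzini, Georgiev and Visciglia \cite[Theorem 0.1]{BGV} proved local existence and uniqueness below the first power, and global existence below the second. This is their main theorem on \eqref{cauchy}. It underlies their study of the stability of ground states, which we do not revisit. Their linear estimates were applied to a dissipative equation in \cite{FGO}. Hidano and Wang \cite{HiWa} later obtained a local theory for HW in $H^s_{rad}$ with $\frac12<s\le1$, $s<\frac n2$.

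We prove the theorem of \cite{BGV} in the following form.

\begin{thm}\label{main}
Let $n\ge2$, $1<p<1+\frac2{n-1}$, and $A=\sqrt{-\Delta}$ or $A=\sqrt{1-\Delta}$.
\begin{itemize}
\item For every $R>0$ there is $T=T(R)>0$ such that, whenever $f\in H^1_{rad}(\R^n)$ and $\|f\|_{H^1}\le R$, problem \eqref{cauchy} has exactly one solution in $X_T={\mathcal C}([0,T];H^1_{rad}(\R^n))$.
\item If $p<1+\frac2n$, the solution is global, and for some $C=C(n,p,R)$
\begin{equation}\label{growth}
\|u(t)\|_{H^1}\le \exp\big(C(1+|t|)^{\kappa}\big),\qquad \kappa=\frac{2-(n-1)(p-1)}{2-n(p-1)}.
\end{equation}
\end{itemize}
\end{thm}

In \cite{BGV} uniqueness is proved in a weighted subspace of ${\mathcal C}([0,T];H^1_{rad})$. Uniqueness in the whole space and the bound \eqref{growth} come here at no extra cost.

As in the earlier proofs, radial symmetry serves only to show that
$$|u|^{p-1}\le K|x|^{-a},\qquad a:=\frac{(n-1)(p-1)}2\in(0,1).$$
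The difficulty is to control the linear flow in the presence of such a singular potential. In \cite{BGV} this is done with Agmon's resolvent bounds, Kato's smoothing theorem, interpolation, a $TT^*$ argument and the Christ--Kiselev lemma. The nonlinearity is then split by a cut-off, global existence is obtained by summing a sequence of shrinking time steps, and sNLS is treated afterwards as a perturbation of HW. In \cite{HiWa} the linear estimate is deduced from the local energy estimates for the second order wave equation and the boundedness of the Riesz transforms with $A_2$ weights.

We use none of these tools. We damp the solution by $e^{-\mu t}$, so that the resolvent $(A-z)^{-1}$ is needed only on the line $\operatorname{Im}z=\mu$. Since $a<1$, no cancellation in the resolvent is required: the modulus of its symbol is enough, thanks to a Hardy inequality that we prove in a few lines. The potential $K|x|^{-a}$ is then a small perturbation as soon as $\mu^{1-a}\gg K$, on a time interval of any length. Hence the global bound follows from one application of the linear estimate. Besides the Sobolev inequalities, we quote from Fourier analysis only Plancherel's theorem, the Fourier transform of $|x|^{-a}$, and the decay of the Fourier transform of the measure on the sphere.

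Several ingredients are borrowed. The plan of combining a weighted space-time estimate with an inequality of Brezis--Gallou\"et and Strauss type \cite{BG,S} is that of \cite{BGV}, and our proof of the latter inequality follows the Fourier approach of \cite{CO}. For HW and $\mu=1/T$, Proposition \ref{linear} is the local energy estimate of \cite[Section 3.2]{HiWa}, which is the closest earlier result. Lemma \ref{hardy} is a dual form, in frequency space, of the fractional Hardy inequality with the distance to a hypersurface, and Schur's test is a standard way to prove such inequalities (see \cite[Section 5]{KVZ}). The use of the Laplace transform for smoothing estimates goes back to Kato \cite{K66}, exponentially weighted norms to Bielecki \cite{B}, and contraction in a weaker metric is a device familiar from \cite{K87}. Our contribution is the direct derivation of the linear estimate from Lemma \ref{hardy}, and the use of $\mu$ to globalize in one step.

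\section{The Cauchy theory for the two equations}

Put $N(u)=u|u|^{p-1}$. Since $2p<\frac{2(n+1)}{n-1}$, we have $H^1\subset L^{2p}$. Thus $N:H^1\to L^2$ is continuous and bounded on bounded sets. Solutions of \eqref{cauchy} are the fixed points of
$$S_fu(t)=e^{-\im tA}f+\im\int_0^te^{-\im(t-s)A}N(u(s))\,ds.$$

\subsection{A Logarithmic Inequality in $H^1_{rad}(\R^n)$}

\begin{prop}\label{radial}
There is $C=C(n)$ such that, for all $u\in H^1_{rad}(\R^n)$ and $\Lambda\ge1$,
$$|x|^{n-1}|u(x)|^2\le C\ln(1+\Lambda)\big(\|u\|_{H^{1/2}}^2+\Lambda^{-1}\|u\|_{H^1}^2\big)\quad\text{a.e.}$$
\end{prop}

\begin{proof}
By density we may take $u$ in the Schwartz class. Recall that $|\int_{{\mathbb S}^{n-1}}e^{\im y\cdot\omega}d\omega|\le C|y|^{-\frac{n-1}2}$ (see \cite[Chapter VIII]{St}). Fourier inversion in polar coordinates therefore gives
$$|x|^{\frac{n-1}2}|u(x)|\le C\int_0^\infty|\hat u(\rho)|\,\rho^{\frac{n-1}2}\,d\rho.$$
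Now apply the Cauchy--Schwarz inequality with the weight $w(\rho)=(1+\rho)+\Lambda^{-1}(1+\rho)^2$, for which $\int_0^\infty w^{-1}d\rho=\ln(1+\Lambda)$.
\end{proof}

\subsection{A Hardy Inequality and the Linear Estimate}

No symmetry is assumed in this subsection, and $a$ can be any number in $(0,1)$.

\begin{lem}\label{hardy}
There is $C=C(n,a)$ such that, for all $\tau\in\R$ and $h\in H^{a/2}(\R^n)$,
$$\int_{\R^n}|x|^{-a}|h(x)|^2dx\le C\int_{\R^n}\big||\xi|-\tau\big|^a|\hat h(\xi)|^2d\xi.$$
\end{lem}

\begin{proof}
We may again take $h$ in the Schwartz class. Put $d(\xi)=||\xi|-\tau|$ and fix $b\in(a,1)$. The Fourier transform of $|x|^{-a}$ is a positive multiple of $|\xi|^{a-n}$, and
$$2|\hat h(\xi)\hat h(\eta)|\le|\hat h(\xi)|^2\frac{d(\xi)^b}{d(\eta)^b}+|\hat h(\eta)|^2\frac{d(\eta)^b}{d(\xi)^b}.$$
Hence
$$\int|x|^{-a}|h|^2dx=c\iint\frac{\hat h(\xi)\overline{\hat h(\eta)}}{|\xi-\eta|^{n-a}}\,d\xi\, d\eta\le c\int|\hat h(\xi)|^2d(\xi)^bJ(\xi)\,d\xi,$$
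where $J(\xi)=\int|\xi-\eta|^{a-n}d(\eta)^{-b}d\eta$. It remains to show that $J\le Cd^{a-b}$.

The sphere $|\eta|=\rho$ meets the ball $|\eta-\xi|<r$ in a set of area at most $Cr^{n-1}$, and this set is empty if $r\le||\xi|-\rho|$. Writing $|\xi-\eta|^{a-n}=(n-a)\int_{|\xi-\eta|}^\infty r^{a-n-1}dr$, we get
$$\int_{|\eta|=\rho}|\xi-\eta|^{a-n}dS(\eta)\le C\int_{||\xi|-\rho|}^\infty r^{a-2}dr=C'\big||\xi|-\rho\big|^{a-1}.$$
Therefore
$$J(\xi)\le C'\int_\R\big||\xi|-\rho\big|^{a-1}|\rho-\tau|^{-b}d\rho=C''d(\xi)^{a-b}.$$
The last integral converges because $0<a<b<1$, and its value follows by translation and scaling.
\end{proof}

Given $T>0$ and $\mu\ge1$, we define for scalar or vector valued functions on $(0,T)\times\R^n$
\begin{gather*}
\|G\|_\mu^2=\int_0^Te^{-2\mu t}\|G(t)\|^2dt,\\
\|v\|_Y=\operatorname*{ess\,sup}_{0<t<T}e^{-\mu t}\|v(t)\|+\mu^{\frac{1-a}2}\big\||x|^{-\frac a2}v\big\|_\mu.
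\end{gather*}
Whether these norms are finite does not depend on $\mu$. If $\||x|^{a/2}F\|_\mu<\infty$, then $F\in L^2(0,T;H^{-1})$, by Lemma \ref{hardy} with $\tau=0$ and duality. This gives a meaning to the integral in the next statement.

\begin{prop}\label{linear}
Let $g\in L^2(\R^n)$, $\||x|^{a/2}F\|_\mu<\infty$, and
$$v(t)=e^{-\im tA}g+\im\int_0^te^{-\im(t-s)A}F(s)\,ds.$$
Then $v\in{\mathcal C}([0,T];L^2)$ and
\begin{equation}\label{lin}
\|v\|_Y\le C_0\Big(\|g\|+\mu^{-\frac{1-a}2}\big\||x|^{\frac a2}F\big\|_\mu\Big),
\end{equation}
where $C_0=C_0(n,a)$ is independent of $T>0$ and $\mu\ge1$.
\end{prop}

\begin{proof}
It is enough to prove \eqref{lin} when, in addition, $F\in L^2((0,T)\times\R^n)$, in which case $v$ is clearly continuous in $L^2$. Indeed, a general $F$ is the limit of $F{\bf 1}_{|x|>1/k}$ in the weighted norm. By \eqref{lin} the corresponding solutions converge in $Y$, hence uniformly in $L^2$, and their limit is $v$.

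Extend $F$ by zero for $t>T$, so that $v$ is defined and bounded in $L^2$ for all $t\ge0$. For $z=\tau+\im\mu$, $\tau\in\R$, write $\tilde G(z)=\int_0^\infty e^{\im zt}G(t)\,dt$. Then
$$\tilde v(z)=(A-z)^{-1}\big(\tilde F(z)-\im g\big).$$
Let $A(\xi)$ be the symbol of $A$, and let $m$ be the Fourier multiplier with symbol $m(\xi)=|A(\xi)-z|\ge\mu\ge1$. For both equations $|A(\xi)-|\xi||\le1$, so that $||\xi|-\tau|\le2m(\xi)$. Lemma \ref{hardy} and duality give, uniformly in $z$,
$$\big\||x|^{-\frac a2}h\big\|\le C\|m^{\frac a2}h\|,\qquad \|m^{-\frac a2}H\|\le C\big\||x|^{\frac a2}H\big\|.$$
Since $m(\xi)^{\frac a2-1}\le\mu^{a-1}m(\xi)^{-\frac a2}$, it follows that
\begin{align*}
\big\||x|^{-\frac a2}\tilde v(z)\big\|&\le C\|m^{\frac a2-1}g\|+C\|m^{\frac a2-1}\tilde F(z)\|\\
&\le C\|m^{\frac a2-1}g\|+C\mu^{a-1}\big\||x|^{\frac a2}\tilde F(z)\big\|.
\end{align*}
We square and integrate in $\tau$. As $a<1$, we have $\int_\R m(\xi)^{a-2}d\tau=c\mu^{a-1}$ for every $\xi$. Plancherel's theorem in $t$, at almost every fixed $x$, then yields
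\begin{equation}\label{smooth}
\mu^{\frac{1-a}2}\big\||x|^{-\frac a2}v\big\|_\mu\le CQ,
\end{equation}
where $Q$ is the quantity in parentheses in \eqref{lin}.

Finally, $\|v(t)\|^2=\|g\|^2+2\operatorname{Re}\int_0^t\langle\im F,v\rangle\,ds$. By the Cauchy--Schwarz inequality and \eqref{smooth}, for $0\le t\le T$,
\[
e^{-2\mu t}\|v(t)\|^2\le\|g\|^2+2\big\||x|^{\frac a2}F\big\|_\mu\big\||x|^{-\frac a2}v\big\|_\mu\le CQ^2.\qedhere
\]
\end{proof}

\subsection{Local Existence and Uniqueness in $H^1_{rad}(\R^n)$}\label{local}

From now on $a=\frac{(n-1)(p-1)}2$. Put $Du=(u,\nabla u)$, so that $\|Du\|=\|u\|_{H^1}$. As a map of $\R^2$, $N$ is of class $C^1$ with $|N'(\zeta)|\le p|\zeta|^{p-1}$. Hence
$$|DN(u)|\le p|u|^{p-1}|Du|,\qquad|N(u)-N(v)|\le p\max(|u|,|v|)^{p-1}|u-v|.$$
We say that $\mu\ge1$ is \emph{admissible} for $u\in L^\infty(0,T;H^1)$ if
\begin{equation}\label{adm}
2C_0\,p\,|u(t,x)|^{p-1}\le\mu^{1-a}|x|^{-a}\quad\text{a.e. in }(0,T)\times\R^n.
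\end{equation}
Suppose that $\mu$ is admissible for $u$ and $v$. Proposition \ref{linear}, applied with $F=DN(u)$ and with $F=N(u)-N(v)$, gives
\begin{align}
\|DS_fu\|_Y&\le C_0\|f\|_{H^1}+\tfrac12\|Du\|_Y,\label{bound}\\
\|S_fu-S_fv\|_Y&\le\tfrac12\|u-v\|_Y.\label{contr}
\end{align}
It also shows that $S_fu\in{\mathcal C}([0,T];H^1)$ if $\|Du\|_Y<\infty$. By Proposition \ref{radial} with $\Lambda=1$, for each $M>0$ there is a number $\mu(M)$, independent of $T$, that is admissible for all radial $u$ with $\|u\|_{L^\infty(0,T;H^1)}\le M$.

\medskip
\noindent\emph{Existence.} Take $\mu=\mu(2eC_0R)$, $T=T(R)=1/\mu$, and
$$B=\big\{u\in L^\infty(0,T;H^1_{rad}):\ \|Du\|_Y\le2C_0R\big\}.$$
By weak lower semicontinuity of norms, $B$ is complete for the distance $\|u-v\|_Y$. Every $u\in B$ satisfies $\|u(t)\|_{H^1}\le2eC_0R$ for a.e.\ $t$, so $\mu$ is admissible for it. Since $S_f$ preserves radial symmetry, \eqref{bound} and \eqref{contr} show that $S_f$ is a contraction of $B$ into itself. Its fixed point $u=S_fu$ lies in $X_T$.

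\medskip
\noindent\emph{Uniqueness.} Let $T$ be arbitrary and let $u,v\in X_T$ be two solutions with datum $f$. Then $\|u-v\|_Y<\infty$, by Lemma \ref{hardy} with $\tau=0$. Choose $\mu$ admissible for both. Then \eqref{contr} gives $u=v$.

\subsection{Global Existence for $1<p<1+\frac2n$}

Since $\bar u(-t)$ solves the equation whenever $u(t)$ does, we consider only $t\ge0$. Let $[0,T_+)$ be the maximal interval of existence. By Subsection \ref{local}, if $T_+<\infty$ then $\|u(t)\|_{H^1}$ is unbounded on it.

We first recall why the $H^{1/2}$ norm stays bounded. As $Au-N(u)$ is continuous in $L^2$, the solution is of class $C^1$ in $L^2$, and $\frac d{dt}\|u\|^2=2\operatorname{Im}\langle Au-N(u),u\rangle=0$. Let ${\mathcal E}(u)=\frac12\langle Au,u\rangle-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}$. With $u_\theta=(1-\theta)u(t)+\theta u(t+h)$ we have
$${\mathcal E}(u(t+h))-{\mathcal E}(u(t))=\int_0^1\operatorname{Re}\big\langle Au_\theta-N(u_\theta),u(t+h)-u(t)\big\rangle\,d\theta.$$
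Dividing by $h$ and letting $h\to0$, we find $\frac d{dt}{\mathcal E}(u)=\operatorname{Re}\langle\im\partial_tu,\partial_tu\rangle=0$. The Gagliardo--Nirenberg inequality now gives
$$\|u(t)\|_{H^{1/2}}^2\le\|f\|^2+2{\mathcal E}(f)+C\|f\|^{p+1-n(p-1)}\|u(t)\|_{H^{1/2}}^{n(p-1)}.$$
Since $n(p-1)<2$, we obtain $\|u(t)\|_{H^{1/2}}\le E$ on $[0,T_+)$, with $E=E(n,p,R)$.

Fix any $T<T_+$ and set
$$M=\max_{[0,T]}\|u(t)\|_{H^1},\qquad L=\ln(2+M^2).$$
Proposition \ref{radial} with $\Lambda=1+M^2$ gives $|x|^{n-1}|u|^2\le C(E^2+1)L$ for $0\le t\le T$. Hence, for a suitable $C_1=C_1(n,p,E)$, condition \eqref{adm} holds with
$$\mu=C_1L^\gamma\ge1,\qquad\gamma=\frac{p-1}{2(1-a)}=\frac{p-1}{2-(n-1)(p-1)}.$$
Moreover $\|Du\|_Y<\infty$. Indeed, $[0,T]$ is covered by finitely many intervals of length $T(M)$, and on each of them $u$ coincides, by uniqueness, with a fixed point constructed in Subsection \ref{local}. Since $u=S_fu$, \eqref{bound} gives $\|Du\|_Y\le2C_0\|f\|_{H^1}$. Thus $M\le2C_0\|f\|_{H^1}e^{\mu T}$, and so
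\begin{equation}\label{final}
L\le\ln\big(2+4C_0^2\|f\|_{H^1}^2\big)+2C_1TL^\gamma.
\end{equation}
The condition $p<1+\frac2n$ says exactly that $\gamma<1$. As $L\ge\ln2$, we deduce from \eqref{final} that $L^{1-\gamma}\le C(n,p,R)(1+T)$. Since $\kappa=\frac1{1-\gamma}$, this is \eqref{growth} on $[0,T_+)$. Therefore $T_+=\infty$, and Theorem \ref{main} is proved. \qed

\end{document}
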